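\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\gS}{\mathfrak S}
\renewcommand{\phi}{\varphi}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\Large\bf The Fermi level of Hartree-Fock minimizers\\ without periodicity}

\medskip
{\it Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We consider the Hartree-Fock model, with Coulomb forces and exchange, for any
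stationary ergodic distribution of nuclei with bounded local charge. For a perfect
crystal, Ghimenti and Lewin (\textit{Calc. Var.} \textbf{35} (2009), 39--56) showed
that periodic minimizers are projectors whose Fermi level is empty or completely
filled. We prove this without any periodicity. We then show that, when no period is
imposed on the electrons, the Fermi level is not an eigenvalue at all. This covers
random alloys, quasicrystals and the unrestricted ground states of perfect crystals.
If the nuclei leave no large holes, states with energy within $E$ of the Fermi level
are spread over a length at least of order $1/E$, and their number per unit volume
is $O(\sqrt E)$.
\end{abstract}

\section{Introduction}

Hartree-Fock theory describes electrons by a density matrix, that is, an operator
$0\le\gamma\le1$ on $L^2(\R^3)$. This paper is concerned with the structure of its
minimizers in an infinite solid, which need not be a perfect crystal.

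For a molecule this structure is well understood. By a theorem of Lieb \cite{Lieb},
a minimizer is an orthogonal projector. It fills the lowest eigenvalues of a
mean-field operator $H_\gamma$, and Bach, Lieb, Loss and Solovej \cite{BLLS} proved
that a gap separates the filled levels from the empty ones. Their lower bound on the
gap is the repulsion between a filled and an empty orbital. It gives no gap in an
infinite system, where orbitals can be arbitrarily spread out.

For a perfect crystal, Catto, Le Bris and Lions \cite{CLL} constructed minimizers of
the energy per cell among periodic states. Ghimenti and Lewin \cite{GL} proved that
each of them satisfies
\begin{equation}\label{eq:GL}
\gamma=\chi_{(-\infty,\mu)}(H_\gamma)+\epsilon\,\chi_{\{\mu\}}(H_\gamma),
\qquad \epsilon\in\{0,1\},
\end{equation}
where $\chi_I$ is the characteristic function of $I$. Their proof moves charge
between Bloch fibers, so it depends on periodicity. It also leaves open whether the
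Fermi level $\mu$ can be an eigenvalue. For a local Schr\"odinger operator this is
excluded by the theorem of Thomas \cite{Thomas} or, for bounded ergodic potentials,
by that of Bourgain and Klein \cite{BK}. Neither applies to the nonlocal exchange
term of $H_\gamma$.

Less is known without periodicity. Canc\`es, Lahbabi and Lewin \cite{CaLaLe} set up
a variational theory for stationary ergodic nuclei. For the reduced model, in which
exchange is dropped, they obtained minimizers, and they derived the self-consistent
equation for Yukawa forces. Disordered Hartree-Fock models on a lattice, with weak
short-range interactions, were studied by Ducatez \cite{Duc} under a gap assumption
and by Matos and Schenker \cite{MS} at positive temperature.

We keep both the Coulomb force and the exchange term, and we assume neither a gap nor
a small parameter. We prove that \eqref{eq:GL} holds for every stationary ergodic
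system with bounded local nuclear charge. If no period is imposed on the electrons,
we prove that $\mu$ is \emph{not an eigenvalue}, so that the last term of
\eqref{eq:GL} disappears. If moreover the nuclei leave no large holes, then
$$
\iint\frac{|u(x)|^2|u(y)|^2}{\sqrt{1+|x-y|^2}}\,dx\,dy\le C\,\ps{u,|H_\gamma-\mu|u}
$$
for all normalized $u$. This inequality takes the place of the molecular gap.

The reason for the last two results is the following. Removing an electron from an
orbital at the Fermi level costs no energy if the other orbitals are frozen. But the
hole has a Coulomb field, and the other electrons can lower the energy by polarizing
in this field. At large distances exchange is too weak to cancel the gain. The idea
that the relaxation of dipoles around an added charge depletes the Fermi level goes
back to Efros' heuristic study of the classical Coulomb gap \cite{Efros}.

\section{Model and main results}

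As in \cite{GL}, we use the lattice $\Z^3$ and ignore spin.

\subsection{Notation}

We write $\Gamma=[-1/2,1/2)^3$, $\ps x=(1+|x|^2)^{1/2}$, $\tau_ku=u(\cdot-k)$ and
$\pi_u=|u\rangle\langle u|$. The Schatten classes are denoted by $\gS_p$.

A \emph{system} is a standard probability space $(\Omega,\PP)$ with a
measure-preserving action $(\alpha_k)_{k\in\Z^3}$. A random function is
\emph{stationary} if $f(\alpha_k\omega,x)=f(\omega,x+k)$, and similarly for measures
and operators. We usually omit $\omega$. An \emph{extension} of $\Omega$ is a system
together with a measure-preserving equivariant map to $\Omega$. Stationary objects
lift to extensions. The group of periods of $\Omega$ is
$$\Lambda=\{k\in\Z^3\ :\ \alpha_k=\mathrm{id}\ \text{a.s.}\},$$
and every stationary object is $\Lambda$-periodic. We call $\Omega$ \emph{aperiodic}
if $\Lambda=\{0\}$.

The nuclei are described by a stationary measure $\nu\ge0$ on $\R^3$ such that
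\begin{equation}\label{eq:nu}
\nu(\Gamma)\le K\quad\text{a.s.},\qquad \EE\,\nu(\Gamma)>0,
\end{equation}
for some constant $K$. Point charges are allowed. To remove their self-energy, let
$\zeta$ be the multiple of $e^{-1/(1-|x|^2)}\one_{|x|<1}$ with $\zeta\geq0$ and
$\int\zeta^2=1$, and put
$$\sigma=\zeta^2,\qquad \tilde\nu=\sigma*\nu,\qquad
U=\big(|x|^{-1}-\sigma*|x|^{-1}\big)*\nu .$$
By Newton's theorem, the kernel defining $U$ lies between $0$ and
$|x|^{-1}\one_{|x|<1}$.

\subsection{The stationary Hartree-Fock functional}

For $0\le\gamma\le1$, let $\psi_n$ be the images under $\gamma^{1/2}$ of an
orthonormal basis, and set $\rho_\gamma=\sum|\psi_n|^2$ and
$T_\gamma=\sum|\nabla\psi_n|^2$. Following \cite{CaLaLe}, we work in
$$\cP(\Omega)=\Big\{\gamma\ \text{stationary}\ :\ 0\le\gamma\le1,\quad
\EE\int_\Gamma(\rho_\gamma+T_\gamma)<\infty\Big\}.$$
We have $\int|\gamma(x,y)|^2dy\le\rho_\gamma(x)$ and
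$\int|\nabla_x\gamma(x,y)|^2dy\le T_\gamma(x)$. Let $Q$ be a unit cube and let
$\cT_Q$ be the integral of $\rho_\gamma+T_\gamma$ over the concentric cube of side
$2$. The Sobolev, Lieb-Thirring and Hardy inequalities \cite{LiSe} give
\begin{equation}\label{eq:local}
\|\rho_\gamma\|_{L^3(Q)}+\int_Q\big(\rho_\gamma^{5/3}+U^2\rho_\gamma\big)
+\int_Q\int_{\R^3}\frac{|\gamma(x,y)|^2}{|x-y|^2}\,dy\,dx\le C\,\cT_Q .
\end{equation}

Let $F_\gamma$ be the stationary vector field which minimizes $\EE\int_\Gamma|F|^2$
under the constraint $\dv F=4\pi(\rho_\gamma-\tilde\nu)$. The energy per unit volume is
\begin{equation}\label{eq:energy}
\cE(\gamma)=\EE\int_\Gamma\Big(\frac{T_\gamma}2-U\rho_\gamma+\frac{|F_\gamma|^2}{8\pi}
-\frac12\int_{\R^3}\frac{|\gamma(x,y)|^2}{|x-y|}\,dy\Big)dx .
\end{equation}
We set $\cE(\gamma)=+\infty$ if there is no square-integrable $F$. Finite energy
implies neutrality, $\EE\int_\Gamma\rho_\gamma=\EE\,\nu(\Gamma)$.

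By \eqref{eq:local} and H\"older's inequality, the integrals over $\Gamma$ of the two
negative terms are $O(\cT_\Gamma^{4/5})$, so $\cE$ is bounded below. It is finite at
$\gamma=\sqrt{\tilde\nu}\,g(-i\nabla)\sqrt{\tilde\nu}$, where $g$ is a multiple of the
characteristic function of a large ball with $\int g=(2\pi)^3$.

When $\Omega$ is one point and $\nu=Z\sum_k\delta_k$, the set $\cP(\Omega)$ consists
of the periodic states. On neutral states, \eqref{eq:energy} is then the functional
of \cite{CLL,GL} written in position space, up to an additive constant.

\subsection{Existence and properties of minimizers}

The energy is not convex, and the electrons may have less symmetry than the nuclei.
They are then described on an extension of $\Omega$. We call $\gamma\in\cP(\Omega)$ a
\emph{minimizer} if it minimizes $\cE$ on $\cP(\Omega)$. We call it a \emph{ground
state} if it remains a minimizer on every extension of $\Omega$.

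\begin{thm}[Existence]\label{thm:exist}
Let $\Omega$ be ergodic and let $\nu$ satisfy \eqref{eq:nu}. Then some ergodic
extension of $\Omega$ carries a ground state.
\end{thm}

The next two theorems are our main results.

\begin{thm}[Self-consistent equation and the Fermi level]\label{thm:main}
Let $\Omega$ be ergodic, let $\nu$ satisfy \eqref{eq:nu}, and let $\gamma$ be a
minimizer. Then $F_\gamma=\nabla\phi_\gamma$ for a stationary function $\phi_\gamma$
of mean zero with $|\phi_\gamma|\le C(K)$, and
$$H_\gamma=-\frac\Delta2-U-\phi_\gamma-\frac{\gamma(x,y)}{|x-y|}$$
is self-adjoint on $H^2(\R^3)$. There are non-random $\mu\in\R$ and
$\epsilon\in\{0,1\}$ such that the following holds almost surely.
\begin{enumerate}
\item[(i)] $\gamma=\chi_{(-\infty,\mu)}(H_\gamma)+\epsilon\,\chi_{\{\mu\}}(H_\gamma)$.
In particular $\gamma$ is a projector.
\item[(ii)] If $\Omega$ is aperiodic, or if $\gamma$ is a ground state, then $\mu$ is
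not an eigenvalue of $H_\gamma$, and
$$\gamma=\chi_{(-\infty,\mu)}(H_\gamma)=\chi_{(-\infty,\mu]}(H_\gamma).$$
\end{enumerate}
\end{thm}

If there is a gap between the filled and the empty spectrum, $\mu$ is its midpoint.

\begin{thm}[States near the Fermi level]\label{thm:quant}
In the situation of Theorem \ref{thm:main}(ii), assume also that
$\nu(B(x,K))\ge1/K$ for all $x$, almost surely. Then there is a constant $C$,
depending only on $K$, such that almost surely
\begin{equation}\label{eq:ineq}
\iint\frac{|u(x)|^2|u(y)|^2}{\ps{x-y}}\,dx\,dy\le
C\,\|u\|^2\,\ps{u,|H_\gamma-\mu|u}\qquad\text{for all }u\in H^1(\R^3).
\end{equation}
Moreover $P_E=\chi_{[\mu-E,\mu+E]}(H_\gamma)$ satisfies, for $0<E\le1$, $L\ge1$ and
$x\in\R^3$,
\begin{equation}\label{eq:cons}
\|\one_{B(x,L)}P_E\|^2\le C\sqrt{EL},\qquad
\EE\tr(\one_\Gamma P_E\one_\Gamma)\le C\sqrt E .
\end{equation}
\end{thm}

\begin{remark}
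The theorem of \cite{GL} is part (i) for a one-point $\Omega$. Part (ii) requires no
independence or regularity of the disorder, so it applies for instance to binary
alloys. For the crystal $\nu=Z\sum_k\delta_k$, part (ii) and Theorem \ref{thm:quant}
apply to every ergodic ground state, for every $Z>0$.
\end{remark}

\begin{remark}
We do not decide whether $\mu$ can be an eigenvalue for a minimizer which is
constrained to be periodic. Part (ii) shows that such a state could not be a ground
state: breaking the periodicity would strictly lower its energy. We do not address
the absolute continuity of the spectrum, a question raised in \cite{GL}.
\end{remark}

\begin{remark}\label{rem:sharp}
When there is no gap, \eqref{eq:ineq} is sharp at large scales up to a logarithm.
Indeed, if $\mu$ is in the spectrum, then for every $L\ge2$ some normalized $u$
supported in a ball of radius $L$ has $\|(H_\gamma-\mu)u\|\le CL^{-1}\log L$ (see
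Step 8). We do not claim that the exponent $1/2$ in \eqref{eq:cons} is optimal.
\end{remark}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:quant}}

Let $\gamma$ be a minimizer, $\rho=\rho_\gamma$ and $F=F_\gamma$. Let $r$ be the rank
of $\Lambda$ and $x^\perp$ the component of $x$ orthogonal to $\Lambda$. We identify
$\R^3/\Lambda$, the product of an $r$-torus and $\R^{3-r}$, with a fundamental domain
$M$. We call $S_\ell=\{|x^\perp|<\ell\}$ a \emph{tube}. For $r=0$ we have $M=\R^3$,
and tubes are balls. We fix a smooth radial function $0\le\theta\le1$, equal to $1$
on $B(0,1)$ and supported in $B(0,2)$.

\subsubsection*{Step 1. \textit{Stability under local perturbations.}}

The field $F$ is orthogonal to all stationary divergence-free fields. Hence it has
mean zero and is curl-free. Almost surely, we can thus write
$$F=\nabla\phi,\qquad \Delta\phi=4\pi(\rho-\tilde\nu).$$
The function $\phi$ is continuous because $\rho\in L^3_{\rm loc}$. For now it is
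defined up to a constant depending on $\omega$. For $k\in\Lambda$, the constant
$\phi(\cdot+k)-\phi$ is an invariant random variable of mean zero, so $\phi$ is
$\Lambda$-periodic. Let $X$ be the operator with kernel $\gamma(x,y)/|x-y|$. By
\eqref{eq:local},
$$H=-\Delta/2-U-\phi-X$$
maps $C_c^\infty$ into $L^2$. We have $X\ge0$ since $|x|^{-1}$ is positive definite.

For a $\Lambda$-periodic operator $t$ we put
$\|t\|_*^2=\int_M\int_{\R^3}(|t|^2+|\nabla_xt|^2)(x,y)\,dy\,dx$. A \emph{move} is a
pair $(t,s)$ of such operators, with finite $\|\cdot\|_*$ and kernels supported in
some $S_\ell\times S_\ell$, such that $(1+t)(1+t)^*+ss^*\le1$. It changes $\gamma$ into
$$\gamma+R=(1+t)\gamma(1+t)^*+ss^*,$$
which again lies between $0$ and $1$. The changes $\rho_R$ and $T_R$ of the two
densities are supported in the tube, and $R(x,y)=0$ unless $x$ or $y$ is in the tube.
The move is \emph{neutral} if $\int_M\rho_R=0$. This is automatic if $1+t$ is unitary.
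We define
\begin{align*}
\tr_\Lambda(HR)&=\int_M\Big(\frac{T_R}2-(U+\phi)\rho_R
-\Re\int_{\R^3}\frac{\overline{\gamma(x,y)}R(x,y)}{|x-y|}\,dy\Big)dx,\\
D(f)&=4\pi\|(-\Delta)^{-1/2}f\|^2_{L^2(\R^3/\Lambda)},\qquad
\cX(R)=\int_M\int_{\R^3}\frac{|R(x,y)|^2}{|x-y|}\,dy\,dx .
\end{align*}
By \eqref{eq:local}, the integrals converge and $\rho_R\in L^2(M)$. For a neutral
move, $D(\rho_R)\le C_\ell\|\rho_R\|_{L^2(M)}^2$ by Poincar\'e's inequality.

\begin{lemma}\label{lem:stab}
Almost surely, every neutral move satisfies
$$\cQ(R):=\tr_\Lambda(HR)+\tfrac12D(\rho_R)-\tfrac12\cX(R)\ge0 .$$
\end{lemma}

\begin{proof}
Suppose that $\cQ(R)<0$. The field $F_0=-4\pi\nabla(-\Delta)^{-1}\rho_R$ has
divergence $4\pi\rho_R$, and $\int_M|F_0|^2=4\pi D(\rho_R)$. Multiply it by
$\theta(x^\perp/L)$. The error in the divergence has integral zero and $L^2$ norm
$o(1/L)$. We correct it by solving a Neumann problem on $S_{2L}/\Lambda$, whose
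Poincar\'e constant is $O(L)$. For large $L$, this gives a $\Lambda$-periodic field
$F_1$ which is supported in a tube, has divergence $4\pi\rho_R$, and is close to $F_0$
in $L^2(M)$. Since $\int_MF\cdot F_1=-4\pi\int_M\phi\rho_R$, we obtain
\begin{multline*}
q:=\int_M\Big(\frac{T_R}2-U\rho_R+\frac{|F+F_1|^2-|F|^2}{8\pi}\\
-\frac12\int_{\R^3}\frac{|(\gamma+R)(x,y)|^2-|\gamma(x,y)|^2}{|x-y|}\,dy\Big)dx<0 .
\end{multline*}

Assume that this happens with positive probability. The triples $(t,s,F_1)$ lie in a
separable Hilbert space, and all the conditions on $(\omega,t,s,F_1)$ are Borel. By
the Jankov-von Neumann selection theorem \cite[Theorem 18.1]{Kechris}, we can choose
the triple measurably on a set $\Omega_1$ of positive probability. Shrinking
$\Omega_1$, we find one $\ell$ such that on $\Omega_1$ the supports lie in $S_\ell$,
$q\le-1/\ell$, and $\|t\|_*$, $\|s\|_*$, $\|F_1\|_{L^2(M)}$ and
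$\int_{M\cap S_\ell}\rho$ are at most $\ell$.

We now repeat the move sparsely, as in Rokhlin's lemma. Let $L>\ell$. For
$k\notin\Lambda$, the fixed points of $\alpha_k$ form an invariant set, which is null
by ergodicity. Only finitely many classes $k+\Lambda$ have $|k^\perp|\le4L$. As
$\Omega$ is standard, there is therefore a set $\Omega_2\subset\Omega_1$ of positive
probability such that
$$\alpha_k\Omega_2\cap\Omega_2=\emptyset\qquad\text{for }k\notin\Lambda,\ |k^\perp|\le4L.$$
For each class $k+\Lambda$ with $\alpha_k\omega\in\Omega_2$, translate by $k$ the
triple attached to $\alpha_k\omega$, and sum these triples. Their tubes are at mutual
distance greater than $2L$. The sums therefore define a state $\gamma'\in\cP(\Omega)$,
and a stationary field with divergence $4\pi(\rho_{\gamma'}-\tilde\nu)$.

The changes in the first three terms of \eqref{eq:energy} add up exactly over the
tubes. So does the change in the part $|x-y|\le L$ of the exchange term. In the
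remaining part, only pairs with $x$ or $y$ in a tube matter. Since
$\int|\gamma'(x,y)|^2dy\le\rho_{\gamma'}(x)$, and likewise for $\gamma$ and
$\gamma+R$, these pairs contribute at most $C_\ell/L$ per tube and per period, both to
the new energy and to $q$. By stationarity,
$$\cE(\gamma')-\cE(\gamma)\le\PP(\Omega_2)\big(-1/\ell+C_\ell/L\big).$$
This is negative for large $L$, a contradiction.
\end{proof}

\subsubsection*{Step 2. \textit{First order conditions.}}

For $f\in C_c^\infty$ let $a_f=\sum_{k\in\Lambda}\pi_{\tau_kf}$. The unitary move
$1+t=e^{i\lambda a_f}$ gives $0\le2\lambda\,\Im\ps{Hf,\gamma f}+O(\lambda^2)$ for
$\lambda$ of either sign. Hence $\ps{Hf,\gamma f}$ is real.

Next take $f,g\in C_c^\infty$ with $\ps{f,\gamma f}=\ps{g,(1-\gamma)g}=1$. Such
functions exist, since almost surely $\gamma\ne0$ and $\gamma\ne1$. For $\beta$ near
$1$, $C$ large and $\lambda>0$ small, the formulas
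$$t=-\lambda(a_f+\beta a_g),\qquad s=\big((2\lambda-C\lambda^2)\beta a_g\big)^{1/2}$$
define a move with $\int_M\rho_R=2\lambda(\beta-1)+O(\lambda^2)$. It is neutral for
some $\beta=1+O(\lambda)$, and Lemma \ref{lem:stab} gives, at first order,
$$\ps{Hf,\gamma f}\le\ps{Hg,(1-\gamma)g}.$$
We now fix the constant in $\phi$ by requiring that the supremum of the left side and
the infimum of the right side be opposite numbers $-\delta\le\delta$. This rule is
measurable and commutes with translations. Thus $\phi$ is stationary, $\delta$ is
non-random, and
\begin{equation}\label{eq:first}
\ps{Hf,\gamma f}\le-\delta\ps{f,\gamma f},\qquad
\ps{Hf,(1-\gamma)f}\ge\delta\ps{f,(1-\gamma)f}
\end{equation}
for all $f\in C_c^\infty$. The constant $\delta$ is optimal in each inequality.

\subsubsection*{Step 3. \textit{Uniform bounds and the mean-field operator.}}

The proof of the next lemma is modeled on the maximum principle arguments of
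Thomas-Fermi-von Weizs\"acker theory \cite{Solovej,NO}.

\begin{lemma}\label{lem:bounds}
Almost surely, $|\phi|\le C$ and $\cT_Q\le C$ for every unit cube $Q$, where $C$
depends only on $K$.
\end{lemma}

\begin{proof}
Put $\zeta_z=\zeta(\cdot-z)$, $\bar\phi=\sigma*\phi$, $\bar\rho=\sigma*\rho$ and
$\cT(z)=\sum_n\|\nabla(\zeta_z\psi_n)\|^2$. Let $f_p=e^{ip\cdot x}\zeta_z$. By
\eqref{eq:first} and $U,X\ge0$,
$$-\ps{Hf_p,\gamma f_p}\ge\max\big(0,-\ps{Hf_p,f_p}\big)
\ge\big(\bar\phi(z)-C-|p|^2/2\big)_+ .$$
We integrate against $(2\pi)^{-3}dp$. Both $\sum\|\zeta_z\psi_n\|_{H^1}^2$ and
$\sum\|\zeta_zH\psi_n\|^2_{H^{-1}}$ are finite. By Plancherel's formula, the left side
therefore becomes $-\sum\ps{\zeta_z\psi_n,\zeta_zH\psi_n}$, which is real and equals
$$-\frac{\cT(z)}2+\int\Big(\frac{|\nabla\zeta_z|^2}2+\phi\zeta_z^2\Big)\rho
+\int U\zeta_z^2\rho+\iint\zeta_z(x)^2\frac{|\gamma(x,y)|^2}{|x-y|}.$$
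By Hardy's inequality the last two terms are at most $C(\bar\rho(z)\cT(z))^{1/2}$.
Hence
\begin{equation}\label{eq:star}
c\big(\bar\phi(z)-C\big)_+^{5/2}+\frac{\cT(z)}4\le
\int\Big(\frac{|\nabla\zeta_z|^2}2+(\phi+C)\zeta_z^2\Big)\rho .
\end{equation}

We shall use twice the following observation. Let $h$ be continuous and bounded above
by a polynomial, with $h(y)>0$. A maximum point $z$ of $h(x)e^{-|x-y|}$ satisfies
$h(z)\ge h(y)$, and $h\le e^2h(z)$ on $B(z,2)$.

\emph{Upper bound on $\phi$.} By the ergodic theorem for $|F|^2$ and Poincar\'e's
inequality, $\|\phi\|_{L^2(B(0,L))}$ grows at most polynomially. As $\Delta\phi\ge-C$,
the mean value inequality shows that $\phi$ is bounded above by a polynomial. Suppose
that $\phi(y)\ge1$, choose $z$ as above, and let $m=\phi(z)$. Then
$\bar\phi(z)\ge m-C$. The mean of $\phi$ on $\partial B(z,2)$ is at most $e^2m$, and it
equals
$$m+\int_{B(z,2)}\Big(\frac1{|x-z|}-\frac12\Big)(\rho-\tilde\nu).$$
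Hence $\int_{B(z,1)}\rho\le Cm$. Now \eqref{eq:star} gives $(m-C)_+^{5/2}\le Cm^2$,
so $\phi(y)\le m\le C$.

\emph{Bound on $\cT_Q$.} By the Lieb-Thirring inequality and \eqref{eq:star},
$$\bar\rho(z)^{5/3}\le C\,\cT(z)\le C\sup_{B(z,2)}\bar\rho .$$
The observation applies to $\bar\rho$, by the ergodic theorem. It gives
$\bar\rho\le C$, hence $\cT(z)\le C$ and $\cT_Q\le C$.

\emph{Lower bound on $\phi$.} The mean value inequality on balls of radius $2$ and the
upper bound on $\phi$ give $\sup_{B(z,1)}\phi\le C+c\,\bar\phi(z)$, with $c>0$. Since
$\Delta\zeta\ge-C\zeta$, we also have $2|\nabla\zeta|^2\le\Delta\sigma+C\sigma$. Thus
\eqref{eq:star} implies $\Delta\bar\rho\ge-(C+4c\,\bar\phi)\bar\rho$. Let
$w=\bar\rho-\bar\phi-C_1$. As $\bar\rho$ is bounded, for $C_1$ large we obtain
$$\Delta w=\Delta\bar\rho-4\pi\bar\rho+4\pi\sigma*\tilde\nu\ge4\pi\sigma*\tilde\nu
\qquad\text{on }\{w>0\}.$$
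So $w_+$ is subharmonic. Its gradient is stationary and integrable on
$\Omega\times\Gamma$, so the nonnegative measure $\Delta w_+$ has mean zero and
vanishes. By Liouville's theorem $w_+$ is constant. A positive constant would force
$\nu=0$. Hence $w\le0$ and $\bar\phi\ge-C_1$. Now $\phi$ is bounded in $L^1$, and
$\Delta\phi$ in $L^3$, uniformly on unit cubes. Elliptic regularity gives
$|\phi|\le C$.
\end{proof}

We set $\mu=\EE\int_\Gamma\phi$ and $\phi_\gamma=\phi-\mu$, so that $H=H_\gamma-\mu$.

Write $|x|^{-1}=\sum_{n\ge0}w_n$, where $w_0=\theta(2x)/|x|$ and
$w_n=2^{-n}w(2^{-n}\cdot)$ for $n\ge1$, with $w\in C_c^\infty(B(0,1))$. Let $X_n$ have
kernel $w_n(x-y)\gamma(x,y)$. A kernel $h(x-y)\gamma(x,y)$ is a superposition of the
operators $e^{ip\cdot x}\gamma e^{-ip\cdot x}$, so it has norm at most
$C\|\hat h\|_{L^1}$. This gives $\|X_n\|\le C2^{-n}$ and $\|[X_n,x]\|\le C$ for
$n\ge1$. The same bounds hold for $n=0$, since these kernels have finite range and
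uniformly Hilbert-Schmidt blocks by \eqref{eq:local}. Therefore
\begin{equation}\label{eq:Xn}
\|X_n\|\le C2^{-n},\qquad \|[X_n,e^{ip\cdot x}]\|\le C|p| .
\end{equation}

In particular $X$ is bounded. As $U$ is uniformly locally in $L^2$, the operator $H$
is self-adjoint on $H^2$ with core $C_c^\infty$, and $H\ge-C$. Since
$\ps{Hf,\gamma f}$ is real, polarization shows that $\gamma$ commutes with $H$. Then
\eqref{eq:first} yields $|H|\ge\delta$ and
\begin{equation}\label{eq:aufbau}
\gamma=\chi_{(-\infty,0)}(H)+\gamma P,\qquad P:=\chi_{\{0\}}(H).
\end{equation}
It follows that $\|(1-\Delta)\gamma^{1/2}\|\le C$, whence $\rho\le C$ and
$|\gamma(x,y)|\le C$. All these constants depend only on $K$.

To prove (i), it remains to show that almost surely $\gamma P=0$ or $\gamma P=P$.
Ergodicity then makes $\epsilon$ non-random.

\subsubsection*{Step 4. \textit{The last shell when $r=0$.}}

In this case
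$$\cQ(R)=\tr(HR)+\frac12\iint\frac{\rho_R(x)\rho_R(y)-|R(x,y)|^2}{|x-y|}\,dx\,dy .$$
This expression is defined and continuous on the space of self-adjoint $R$ with
$(1-\Delta)^{1/2}R(1-\Delta)^{1/2}\in\gS_1$. Here and in Step 6 we use moves built
from finitely many functions in $H^1$ without compact support. Lemma \ref{lem:stab}
applies to them by approximation: we replace the functions by elements of $C_c^\infty$
with the same scalar products, and use that $\gamma$ maps $L^2$ boundedly into $H^2$.

We also note that a nonzero stationary projector has infinite rank. Indeed its trace
is non-random, and all cells contribute the same positive amount to its expectation.

Assume that $P\ne0$. If $u,v\in\ker H$ are orthonormal and $\lambda\ne0$, then, as in
\cite{Lieb,BLLS},
\begin{equation}\label{eq:pair}
\cQ\big(\lambda(\pi_v-\pi_u)\big)=
-\frac{\lambda^2}2\iint\frac{|u(x)v(y)-v(x)u(y)|^2}{|x-y|}\,dx\,dy<0 .
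\end{equation}
For a normalized $u\in\ker H$, the reflection $1+t=1-2\pi_u$ produces an operator $R$
of trace zero and rank at most two, with range in $\ker H$. By \eqref{eq:pair} we must
have $R=0$, so $u$ is an eigenvector of $\gamma$. As $u$ is arbitrary,
$\gamma P=\epsilon P$ for some $\epsilon\in[0,1]$.

Suppose that $0<\epsilon<1$. Take orthonormal $u,v\in\ker H$, a small $\lambda>0$, and
$$t=-\pi_u-\pi_v,\qquad s=\sqrt{\epsilon-\lambda}\,\pi_u+\sqrt{\epsilon+\lambda}\,\pi_v .$$
The approximating moves are made neutral by adjusting one coefficient of $s$ by $o(1)$.
Then $R=\lambda(\pi_v-\pi_u)$, and \eqref{eq:pair} contradicts Lemma \ref{lem:stab}.

\subsubsection*{Step 5. \textit{The last shell when $r\ge1$.}}

We use the idea of \cite{GL} of moving charge between two small sets of Bloch fibers.
For $r<3$ the eigenfunctions have no known decay in $x^\perp$, and they must be cut off
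at a carefully chosen scale. In this step $\omega$ is fixed, and constants may depend
on it.

Let $\gamma^-=\gamma$ and $\gamma^+=1-\gamma$, and suppose that both $\gamma^\pm P$
are nonzero. We decompose $\Lambda$-periodic operators into Bloch fibers on $L^2(M)$.
These are indexed by $\xi$ in the dual torus $\hat\Lambda$, which carries its
normalized measure. By Lusin's theorem, there are disjoint compact sets
$\Sigma^\pm\subset\hat\Lambda$ of positive measure, a constant $c_0>0$, and normalized
vectors $u_\xi\in\ker H_\xi$, continuous in $L^2(M)$, such that
$$\ps{u_\xi,\gamma_\xi^\pm u_\xi}\ge c_0\qquad\text{for }\xi\in\Sigma^\pm.$$
The $u_\xi$ are bounded in $H^2(M)$. Shrinking $\Sigma^-$, we find a normalized
$h\in L^2(M)$ with bounded support such that $\|u_\xi-h\|\le c_0/10$ on $\Sigma^-$.

\emph{The cutoff.} Let $\theta_j=\theta(2^{-j}x^\perp)$ and
$\vartheta_i=\theta_i-\theta_{i-1}$. Let $a_i(\xi)$ be the $L^2$ norm of $u_\xi$ on
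$\{2^{i-2}\le|x^\perp|\le2^{i+2}\}$, so that $\sum_ia_i^2\le C$. For $n\le i-2$, the
commutator $[X_n,\vartheta_i]$ only sees $u_\xi$ on this set, and it has norm at most
$C2^{-i}$ by \eqref{eq:Xn}. The other $X_n$ and the Laplacian contribute $O(2^{-i})$ to
$[H_\xi,\vartheta_i]u_\xi$. Hence $\|H_\xi\vartheta_iu_\xi\|\le C2^{-i}(1+ia_i)$ and
$$\big\||H_\xi|^{1/2}\vartheta_iu_\xi\big\|^2\le
\|\vartheta_iu_\xi\|\,\|H_\xi\vartheta_iu_\xi\|\le C2^{-i}(1+ia_i^2).$$
We have $|H_\xi|^{1/2}u_\xi=0$ and $\theta_j=1-\sum_{i>j}\vartheta_i$. The
Cauchy-Schwarz inequality gives
$$\big\||H_\xi|^{1/2}\theta_ju_\xi\big\|^2\le C2^{-j}(1+jb_j),\qquad
b_j=\sum_{i>j}2^{-(i-j)/2}(1+i-j)\,a_i^2 .$$
Since $\sum_jb_j\le C$, we have $j\int b_j\,d\xi\to0$ along a subsequence. We take $j$
large in this subsequence, and put $\ell=2^j$ and
$f_\xi=\theta_ju_\xi/\|\theta_ju_\xi\|$. Then $f_\xi\to u_\xi$ uniformly in $L^2(M)$,
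and
\begin{equation}\label{eq:cut}
\ps{f_\xi,|H_\xi|f_\xi}\le C/\ell
\end{equation}
on at least half of each set $\Sigma^\pm$.

\emph{The move.} Let $\kappa=N/\ell$, where $N$ is a large fixed number. Cover
$\hat\Lambda$ by $O(\kappa^{-r})$ sets of diameter $\kappa$. By the pigeonhole
principle, there are sets $B^\pm\subset\Sigma^\pm$ of diameter at most $\kappa$, on
which \eqref{eq:cut} holds, such that
$$\int_{B^\pm}\ps{f_\xi,\gamma^\pm_\xi f_\xi}\,d\xi=m:=c\,\kappa^r .$$
Here $c$ is independent of $N$ and $\ell$, and $m\le|B^\pm|\le Cm$. Write
$\pi=\pi_{f_\xi}$, and take $t_\xi=-\pi\one_{B^-\cup B^+}(\xi)$ and
$s_\xi=\pi\one_{B^+}(\xi)$. This is a neutral move, with
$$R_\xi=\pm\big(\pi\gamma_\xi^\pm+\gamma_\xi^\pm\pi-\pi\gamma_\xi^\pm\pi\big)
\qquad\text{on }B^\pm.$$
As $\gamma$ commutes with $H$, \eqref{eq:cut} gives $\tr_\Lambda(HR)\le Cm/\ell$.

\emph{The direct term.} We have
$|\rho_{R_\xi}|\le2|f_\xi||\gamma^\pm_\xi f_\xi|+|f_\xi|^2$. So the functions
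$\rho_R/m$ are bounded in $L^1\cap L^2(M)$, and their $L^1$ tails are small uniformly
in $\ell$. They have integral zero and support in $S_{2\ell}$. In Fourier variables,
the modes which oscillate along the torus, or whose transverse frequency satisfies
$|p|\ge1$, contribute $O(m^2)$ to $D(\rho_R)$. On the other modes, the transform of
$\rho_R/m$ is bounded by $C\min(\eta(p),\ell|p|)$, where $\eta$ is bounded, independent
of $\ell$, and tends to $0$ as $p\to0$. We integrate its square against $|p|^{-2}$ on
the unit ball of $\R^{3-r}$. The result is that $D(\rho_R)/m^2$ is $o(\log\ell)$ for
$r=1$, $o(\ell)$ for $r=2$, and $O(1)$ for $r=3$.

\emph{The exchange term.} Let $\beta(\xi)=\ps{h,R_\xi h}$. Since $\|R_\xi\|\le1$, we
have $\beta\le-c_0/4$ on $B^-$ for large $\ell$. The Fourier coefficients of $\beta$
are the numbers $\ps{h,R\tau_kh}$, $k\in\Lambda$, where $h$ is extended by zero. As $h$
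has bounded support,
$$\cX(R)\ge c\sum_{k\in\Lambda}\frac{|\ps{h,R\tau_kh}|^2}{\ps k}
=c\,\|\beta\|^2_{H^{-1/2}(\hat\Lambda)}
\ge c'\|\beta\one_{B^-}\|^2_{H^{-1/2}(\hat\Lambda)}.$$
In the last step we multiplied by a fixed smooth function equal to $1$ on $\Sigma^-$
and to $0$ on $\Sigma^+$. The Fourier coefficients of $\beta\one_{B^-}$ have modulus at
least $cm$ for $|k|\le1/\kappa$. Hence
$\cX(R)\ge cm^2\sum_{k\in\Lambda,\,|k|\le\ell/N}\ps k^{-1}$.

Altogether,
$$\frac{\cQ(R)}{m^2}\le
\begin{cases}
C/N+o(\log\ell)-c\log(\ell/N)&\text{if }r=1,\\
\ell^{\,r-1}\big(CN^{-r}+o(1)-cN^{1-r}\big)&\text{if }r=2,3.
\end{cases}$$
This is negative if we take first $N$ and then $\ell$ large, which contradicts Lemma
\ref{lem:stab}. Part (i) is proved.

\subsubsection*{Step 6. \textit{Relaxation around a hole or an extra electron.}}

If $\gamma$ is a ground state, we replace $\Omega$ by its product with a Bernoulli
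shift, which is ergodic and aperiodic. The state $\gamma$ is still a minimizer. The
field $F_\gamma$ is unchanged, as one sees by taking conditional expectations, and
hence so are $H_\gamma$ and $\mu$. From now on we may therefore assume that $r=0$.

For a normalized $u\in H^1$, let $W_u=|u|^2*|x|^{-1}$, let $X_u$ have kernel
$u(x)\overline{u(y)}/|x-y|$, and put $V_u=W_u-X_u$. Then
$0\le V_u\le W_u\le2\|\nabla u\|$, $V_uu=0$, and
\begin{equation}\label{eq:add}
\cQ(R\pm\pi_u)=\cQ(R)\pm\ps{u,Hu}\pm\tr(V_uR).
\end{equation}
We fix an integer $\ell\ge2$ and tile $\R^3$ by the cubes $Q_k=k+\ell\Gamma$,
$k\in\ell\Z^3$. Constants may now depend on $\ell$. We consider functions $u\in H^1$
such that
\begin{equation}\label{eq:u}
\|u\|=1,\qquad \gamma u=u\ \text{ or }\ \gamma u=0,\qquad e(u):=\ps{u,|H|u}\le1 .
\end{equation}
They satisfy $\|u\|_{H^1}\le C$.

\begin{lemma}\label{lem:relax}
Let $u$ satisfy \eqref{eq:u}. Let $A=\sum A_k$ be a finite sum of self-adjoint
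operators with kernels supported in $Q_k\times Q_k$, such that $\|A\|_*\le1$. Then
$$\big|\tr\big(V_u\,i[A,\gamma]\big)\big|\le C\big(e(u)+\|A\|_*^2\big).$$
\end{lemma}

\begin{proof}
Suppose that $\gamma u=u$, and let $\gamma_u=\gamma-\pi_u$. By the optimality of
$\delta$ in \eqref{eq:first}, the stationary projectors
$(1-\gamma)\chi_{[\delta,\delta+1/n]}(H)$ are nonzero, hence of infinite rank. Choose
an orthonormal sequence $v_n$ in their ranges. The unitary move
$1+t=e^{iA}(1-\pi_{u-v_n})$ first exchanges $u$ and $v_n$, and then lets the state
relax. It produces
$$R_n=R-\pi_u+\pi_{v_n'},\qquad R=e^{iA}\gamma_ue^{-iA}-\gamma_u,\qquad v_n'=e^{iA}v_n.$$
In $H^1$ we have $v_n\rightharpoonup0$ and $v_n'-v_n\to0$. So
$\ps{v_n',Hv_n'}\to\delta$, and $W_{v_n'}\to0$ pointwise and boundedly. Hence
$V_{v_n'}\to0$ weakly. Lemma \ref{lem:stab} and \eqref{eq:add} give in the limit
\begin{equation}\label{eq:limit}
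0\le\delta+e(u)+\tr\big((H-V_u)R\big)+\tfrac12D(\rho_R),
\end{equation}
where we dropped $-\cX(R)/2$. Recall that $\delta\le e(u)$.

Let $t_1=e^{iA}-1$ and $t_2=t_1-iA$. Then $\|t_1\|_*\le\|A\|_*$,
$\|(1-\Delta)^{1/2}t_2\|_{\gS_1}\le\|A\|_*^2$, and
$$R=i[A,\gamma_u]+t_2\gamma_u+\gamma_ut_2^*+t_1\gamma_ut_1^* .$$
As $\gamma_uH(1-\Delta)^{-1/2}$ and $V_u$ are bounded, the last three terms contribute
$O(\|A\|_*^2)$ to the trace in \eqref{eq:limit}. Since $[H,\gamma]=0$ and $V_uu=0$, the
first term contributes $-\tr(V_u\,i[A,\gamma])$, up to an error of at most
$$2|\ps{Hu,Au}|\le C\,e(u)^{1/2}\|A\|_* .$$
Finally, $e^{iA}$ commutes with each $\one_{Q_k}$, so $\int_{Q_k}\rho_R=0$. The bound
$|\rho_R|\le2(\rho_{\gamma_u}\rho_{t_1t_1^*})^{1/2}+\rho_{t_1t_1^*}$ and Sobolev's
inequality give $\|\rho_R\|_{L^2(Q_k)}\le C\|A_k\|_*$. By Poincar\'e's inequality in
each cube, $D(\rho_R)\le C\|A\|_*^2$.

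We insert these estimates in \eqref{eq:limit}, for $A$ and for $-A$, and obtain the
lemma. If $\gamma u=0$, the argument is the same with $\gamma_u=\gamma+\pi_u$, with
$H+V_u$ in place of $H-V_u$, and with $v_n$ in the range of
$\gamma\chi_{[-\delta-1/n,-\delta]}(H)$.
\end{proof}

We now choose $A_k$ so as to create a prescribed dipole in $Q_k$. Fix a smooth function
$0\le\vartheta\le1$, supported in the interior of $\ell\Gamma$ and equal to $1$ on
$\frac\ell2\Gamma$. From now on $\vartheta_k=\vartheta(\cdot-k)$. Consider the
$3\times3$ matrix
$$G_k=\iint\vartheta_k(x)\vartheta_k(y)\,(x-y)(x-y)^T\,|\gamma(x,y)|^2\,dx\,dy .$$
Given $c_1>0$, we call $k$ \emph{good} if $G_k\ge c_1$. Constants may depend on $c_1$.

\begin{lemma}\label{lem:dipole}
Let $u$ satisfy \eqref{eq:u} and let $0<\eta<1$. Let $(b_k)$ be finitely many vectors
in $\R^3$, indexed by good $k$, with $\sum|b_k|^2\le c$. Then
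\begin{multline}\label{eq:key}
\int\sum_k\frac{b_k\cdot(y-k)}{\ps{y-k}^3}\,|u(y)|^2dy\le Ce(u)+C\sum_k|b_k|^2\\
+C\int\sum_k|b_k|\Big(\frac\eta{\ps{y-k}^2}+\frac1{\eta\ps{y-k}^3}\Big)|u(y)|^2dy ,
\end{multline}
where $c$ and $C$ are positive constants independent of $u$, $\eta$ and $(b_k)$.
\end{lemma}

\begin{proof}
Define the self-adjoint operator $A_k$ by
$$A_k(x,y)=-i\,\vartheta_k(x)\vartheta_k(y)\,(G_k^{-1}b_k)\cdot(x-y)\,\gamma(x,y).$$
It satisfies $\|A_k\|_*\le C|b_k|$. The density of $i[A_k,\gamma]$ is
$$d_k(x)=2\vartheta_k(x)\int\vartheta_k(y)\,(G_k^{-1}b_k)\cdot(x-y)\,|\gamma(x,y)|^2dy .$$
It is supported in $Q_k$ and bounded by $C|b_k|$. Symmetrizing in $x$ and $y$, we find
$\int d_k=0$ and $\int x\,d_k=b_k$. Therefore
$$\big(d_k*|x|^{-1}\big)(y)=\frac{b_k\cdot(y-k)}{\ps{y-k}^3}
+O\Big(\frac{|b_k|}{\ps{y-k}^3}\Big),$$
and $\tr(W_u\,i[A_k,\gamma])$ is the integral of this function against $|u|^2$.

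For $f\in H^1$ supported in $Q_k$, Hardy's inequality gives
$$|X_uf(y)|\le C\,\frac{|u(y)|}{\ps{y-k}}\,\|u\|_{L^2(Q_k)}\|f\|_{H^1}.$$
Consequently
\begin{align*}
\big|\tr(X_u[A_k,\gamma])\big|&\le2\|X_uA_k\|_{\gS_2}\|\one_{Q_k}\gamma\|_{\gS_2}
\le C|b_k|\,\big\|\ps{\cdot-k}^{-1}u\big\|\,\|u\|_{L^2(Q_k)}\\
&\le C|b_k|\int\Big(\frac\eta{\ps{y-k}^2}+\frac1{\eta\ps{y-k}^3}\Big)|u(y)|^2dy .
\end{align*}
We sum over $k$ and apply Lemma \ref{lem:relax}.
\end{proof}

\subsubsection*{Step 7. \textit{The Fermi level is not an eigenvalue.}}

Take $\ell=2$. With positive probability $\one_\Gamma\gamma\one_\Gamma\ne0$. In that
case $G_0>0$, because a nonzero $L^2$ kernel cannot be supported on a hyperplane.
Choose $c_1$ so that $0$ is good with positive probability. By the ergodic theorem,
the good $k$ have positive density with positive probability.

Suppose that $P\ne0$ with positive probability, hence almost surely. Fix $\omega$ for
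which $P\ne0$ and the good $k$ have positive density, and let $u\in\ker H$ be
normalized. By part (i), $u$ satisfies \eqref{eq:u}, with $e(u)=0$. We apply
\eqref{eq:key} with $b_k=-\lambda k/\ps k$ for good $|k|\le L$, divide by $\lambda L$,
and let $\lambda\to0$. Uniformly in $y$, for $L\geq 2$,
$$\sum_{|k|\le L}\ps{y-k}^{-2}\le CL,\qquad\sum_{|k|\le L}\ps{y-k}^{-3}\le C\log L .$$
We obtain
$$\int\Psi_L(y)|u(y)|^2dy\le C\eta+\frac{C\log L}{\eta L},\qquad
\Psi_L(y)=\frac1L\sum_{\substack{|k|\le L\\ k\ \rm good}}
\frac{k\cdot(k-y)}{\ps k\ps{k-y}^3}.$$
The functions $\Psi_L$ are uniformly bounded. For fixed $y$ we have
$\Psi_L(y)-\Psi_L(0)=O(L^{-1}\log L)$. The positive density of the good $k$ gives
$c_2:=\liminf\Psi_L(0)>0$. By Fatou's lemma, $c_2\le C\eta$ for every $\eta\in(0,1)$,
which is absurd. This ends the proof of Theorem \ref{thm:main}.\qed

\subsubsection*{Step 8. \textit{Proof of Theorem \ref{thm:quant}.}}

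We first choose $\ell$ and $c_1$, depending only on $K$, so that every $k$ is good.
Test the equation $\Delta\phi=4\pi(\rho-\tilde\nu)$ against $\theta(8(x-k)/\ell)$. The
bound on $\phi$ and the assumption on $\nu$ give
$\int\vartheta_k^2\rho\ge c\ell^3-C\ell$, which is at least $1$ for large $\ell$. So
$\vartheta_k\gamma\vartheta_k$ has trace at least $1$ and bounded kinetic energy. Half
of its trace is then carried by a bounded number of Dirichlet eigenfunctions of $Q_k$,
whence $\|\vartheta_k\gamma\vartheta_k\|_{\gS_2}\ge c$. For a unit vector $b$, the
region $|b\cdot(x-y)|\le s$ contributes at most $Cs$ to the square of this norm, since
$|\gamma(x,y)|\le C$. Taking $s$ small, we get $G_k\ge c_1$.

For $L\ge1$ let $g_L(x)=(L^2+|x|^2)^{-1/2}$. We have $|\nabla g_L|\le g_L^2$,
$|\nabla^2g_L|\le Cg_L^2/L$ and, by scaling, $g_L^2*|x|^{-p}\le C_p\,g_L^{p-1}$ for
$1<p<3$. Taking $p=2$ and $p=5/2$, we find
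\begin{equation}\label{eq:conv}
\sum_k\frac{g_L(x-k)^2}{\ps{y-k}^2}\le Cg_L(x-y),\qquad
\sum_k\frac{g_L(x-k)^2}{\ps{y-k}^3}\le\frac C{\sqrt L}\,g_L(x-y).
\end{equation}
Since $-\Delta g_1=3\ps x^{-5}$, we also have
$$\int\nabla g_L(x-z)\cdot\nabla g_1(y-z)\,dz=3\big(g_L*\ps\cdot^{-5}\big)(x-y)
\ge c\,g_L(x-y).$$
We compare this integral with its Riemann sum on $\ell\Z^3$, and bound the error by
\eqref{eq:conv}. This gives
\begin{equation}\label{eq:riemann}
\sum_k\nabla g_L(x-k)\cdot\nabla g_1(y-k)\ge\big(c-CL^{-1/2}\big)g_L(x-y).
\end{equation}

Let $u$ satisfy \eqref{eq:u}, and set
$$J=\iint g_L(x-y)|u(x)|^2|u(y)|^2dx\,dy,\qquad
b_k=-\lambda\int\nabla g_L(x-k)|u(x)|^2dx .$$
Then $J\le1$, and $\sum|b_k|^2\le C\lambda^2J$ by \eqref{eq:conv}. All the sums in
\eqref{eq:key} converge absolutely, so for small $\lambda>0$ that inequality holds for
this infinite family. Since $-\nabla g_1(y)=y/\ps y^3$, \eqref{eq:conv} and
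\eqref{eq:riemann} turn it into
$$\lambda\Big(c-C\eta-\frac C{\eta\sqrt L}-C\lambda\Big)J\le C\,e(u).$$
We fix $\eta$ and $\lambda$ small, and then $L$ large. As $g_1\le Lg_L$, this proves
\eqref{eq:ineq} for $u$ as in \eqref{eq:u}. For normalized $u$ with $e(u)>1$ the
inequality is trivial. A general $u$ is the sum of $u_1=\gamma u$ and
$u_2=(1-\gamma)u$. We have $|u|^2\le2|u_1|^2+2|u_2|^2$, the kernel $g_1$ is positive and
positive definite, and $\gamma$ commutes with $|H|$. So \eqref{eq:ineq} holds for all
$u\in H^1$.

If $u$ is normalized and $P_Eu=u$, then \eqref{eq:ineq} gives
$(\int_{B(x,L)}|u|^2)^2\le CEL$. This is the first bound in \eqref{eq:cons}. For the
second, let $n=\EE\tr(\one_\Gamma P_E\one_\Gamma)$, which is finite because
$(1-\Delta)P_E$ is bounded. For a stationary operator $B$, the quantity
$\EE\|\one_\Gamma B\|_{\gS_2}^2$ is unchanged when $B$ is replaced by $B^*$. Hence
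$$\EE\int_\Gamma T_{P_E}=\sum_{j=1}^3\EE\|\one_\Gamma P_E\,(P_E\partial_j)\|_{\gS_2}^2\le Cn .$$
Half of $n$ is thus carried by a bounded number of Neumann eigenfunctions of $\Gamma$.
Each of them contributes at most $\EE\|\one_\Gamma P_E\|^2\le C\sqrt E$. Theorem
\ref{thm:quant} is proved.\qed

\medskip

To justify Remark \ref{rem:sharp}, take a normalized $v$ with $\|Hv\|\le1/L$, and let
$h_z=L^{-3/2}\zeta((\cdot-z)/L)$. Then $\int\|h_zv\|^2dz=1$ and
$\int\|h_zHv\|^2dz\le L^{-2}$. By Plancherel's formula and \eqref{eq:Xn},
$$\int\|[H,h_z]v\|^2dz=\int|\hat\zeta(p)|^2\,\|[H,e^{ip\cdot x/L}]v\|^2dp
\le C\Big(\frac{\log L}L\Big)^2 .$$
Hence $u=h_zv/\|h_zv\|$ has the stated property for some $z$.

\section{Proof of Theorem \ref{thm:exist}}

Weak limits on a fixed probability space do not preserve the exchange energy. We pass
to the limit in law instead, in the spirit of Aizenman and Wehr \cite{AW}.

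We may take $\Omega$ compact metric, with a continuous action and with
$\omega\mapsto\nu$ vaguely continuous. To arrange this, choose a Borel injection
$\iota:\Omega\to[0,1]$, code $\omega$ by $((\iota(\alpha_k\omega))_k,\nu(\omega))$, and
take the closure. Let $I$ be the infimum of $\cE$ over all extensions of $\Omega$, and
let $\gamma_n$ be a minimizing sequence. The expectations of its local energies
$\cT_{\Gamma+k}$ and of $\int_\Gamma|F_{\gamma_n}|^2$ are bounded. So the laws of
$$\big(\omega,\ \gamma_n,\ F_{\gamma_n},\ (\cT_{\Gamma+k})_{k\in\Z^3}\big)$$
are tight, where we use the weak operator topology for $\gamma_n$ and
$H^{-1}_{\rm loc}$ for the field. By Skorokhod's theorem, we may assume that a
subsequence converges almost surely. Denote the limit of the first three components by
$(\omega,\gamma,F)$.

Almost surely the local kinetic energies stay bounded. By Rellich's theorem,
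$f\gamma_nf\to f\gamma f$ in $\gS_1$ for every real $f\in C_c^\infty$. By
\eqref{eq:local}, $\rho_{\gamma_n}\to\rho_\gamma$ in $L^2_{\rm loc}$. Hence
$\dv F=4\pi(\rho_\gamma-\tilde\nu)$, and the term containing $U$ converges. The exchange
term also converges, because the regions $|x-y|<\eta$ and $|x-y|>1/\eta$ contribute at
most $C\eta\,\cT_\Gamma$. These two terms are $O(\cT_\Gamma^{4/5})$, hence uniformly
integrable, and their expectations converge. The two positive terms are lower
semicontinuous. By Fatou's lemma, the expression \eqref{eq:energy} computed with
$(\gamma,F)$ is at most $I$.

The law of $(\omega,\gamma,F)$ is translation invariant, so it defines an extension of
$\Omega$. Since $\PP$ is ergodic, almost every ergodic component of this law is again
an extension of $\Omega$. Each component has energy at least $I$, and the average is at
most $I$. Almost every component therefore carries a ground state.\qed

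\end{document}
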